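\documentclass[twocolumn,twoside,amsmath,amssymb]{revtex4}

\begin{document}

\title{Sharp bounds on glueball masses from gauge/string duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain optimal inequalities for glueball masses that hold in all
asymptotically AdS domain walls obeying the null energy condition.
In Einstein--dilaton gravity the lightest scalar is lighter than the
lightest tensor, whatever the potential. For these backgrounds this
lowers the best general bound on the squared mass ratio from $4/3$
to the sharp value $1$. We also prove that the mass ratios of the
AdS slice with Neumann condition are the largest possible ones, for
every non-negative bulk mass squared and every radial excitation.
\end{abstract}

\maketitle

\section{Introduction}

We begin by recalling how glueball masses are obtained from the
AdS/CFT correspondence \cite{Malda}. The simplest way of producing a
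mass gap is to keep only a slice $0<z\le z_{max}$ of anti-de Sitter
(AdS) space \cite{PS}. Boschi-Filho and Braga \cite{BB} identified the
modes of a massless field in this slice with scalar glueballs. With a
Dirichlet condition at the wall they found
\begin{equation}
\frac{M_k}{M_1}=\frac{\chi_{2,k}}{\chi_{2,1}}\,,
\end{equation}
where $\chi_{\nu,k}$ is the $k$-th positive zero of $J_\nu$.
Following \cite{TB}, states of spin $J$ were then described by bulk
scalars of mass $\mu$ with
\begin{equation}
\label{spin}
(\mu R)^2=J(J+4)\,,
\end{equation}
where $R$ is the AdS radius. With a Neumann condition the resulting
Regge trajectory is close to that of the pomeron \cite{BBC}. These
estimates are the main content of the review \cite{Review}.

Later work replaced the wall by a smooth profile \cite{KKSS} or by a
solution of Einstein--dilaton gravity \cite{GKN,LH}, or added
anomalous dimensions to eq.~(\ref{spin}) \cite{CSB}. Each such model
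involves a choice of function. It is then natural to ask which
properties of the spectrum do not depend on this choice.

One candidate is the order of the lightest states. West argued that
the lightest glueball of QCD is a scalar \cite{West}, and this is what
one finds in holographic examples \cite{GKN,EPR}. Let $m_S$ and $m_T$
be the masses of the lightest scalar and of the lightest massive
tensor. The best general result that we know is
\begin{equation}
\label{43}
m_S^2\le\tfrac43\,m_T^2\,.
\end{equation}
It was proposed by Mirbabayi and Villadoro \cite{MV} and proved by
Bertucci, Bonifacio and Hinterbichler \cite{BBH}, using the scattering
sum rules of \cite{BH}. It applies to a very wide class of four
dimensional theories, but does not decide which state is lighter.
Recently Da Rold, Meg\'{\i}as, Quir\'os and Salas \cite{DMQS} derived
$m_S<m_T$ for two-brane models with an exponential superpotential,
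and found it numerically for power-like ones.

A second candidate is the spacing of the excited states. The sum
rules of \cite{BH} place the second massive tensor at or below $2m_T$.
Energy conditions give bounds on the whole tensor tower, with
constants that are not optimal \cite{Cheeger}.

Here we answer both questions for asymptotically AdS domain walls with
boundary dimension $d\ge3$. In section III we prove that $m_S<m_T$ for
every dilaton potential, and that no smaller constant is possible. In
section IV we prove that the Neumann mass ratios of \cite{BBC,Review}
are exact upper bounds for all metrics that obey the null energy
condition. In particular the factor $2$ above becomes
$\chi_{1,2}/\chi_{1,1}\approx1.83$. Section V extends the first result
to two-brane models with a hierarchy of scales. All our statements
concern classical two-derivative bulk theories.

\section{Deformations of the AdS slice}

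We set $n=d-1\ge2$ and consider the Einstein frame metrics
\begin{equation}
ds^2=\frac{R^2}{f(z)^2}\Big(dz^2+(d\vec x)^2-dt^2\Big)\,,
\end{equation}
with $0<z<L\le\infty$. The function $f$ is twice continuously
differentiable, with $f\to0$ and $f'\to1$ as $z\to0$. The null energy
condition reads \cite{FGPW,GKN}
\begin{equation}
\label{NEC}
f''\ge0\,,
\end{equation}
so $f'\ge1$ and $f\ge z$. At $z=L$ either there is a wall, where $f$
and $f'$ are finite, or $f\to\infty$. The AdS slice is $f=z$.
We will use
\begin{equation}
h=\frac{f'}{f}\,,\qquad
\epsilon=\frac{ff''}{f'^2}=1+\frac{h'}{h^2}\ge0\,.
\end{equation}

A minimally coupled scalar with $\lambda=(\mu R)^2\ge0$ has modes of
mass $M$ that satisfy
\begin{equation}
\label{mode}
\psi''-nh\psi'+T\psi=0\,,\qquad T=M^2-\frac{\lambda}{f^2}\,.
\end{equation}
The normalizable solution at the boundary is the one with
$z\psi'/\psi\to\Delta$, where
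\begin{equation}
\Delta=\frac d2+\nu\,,\qquad \nu=\sqrt{\frac{d^2}{4}+\lambda}\,.
\end{equation}
The squared masses $M_k^2(\lambda)$, $k=1,2,\dots$, are the min-max
values of
\begin{equation}
\label{RT}
\frac{\int f^{-n}\,(\psi'^2+\lambda f^{-2}\psi^2)\,dz}
{\int f^{-n}\,\psi^2\,dz}\,.
\end{equation}
Trial functions vanish at $z=0$, give finite integrals, and are free
at $z=L$. This is the Neumann condition at a wall and the condition of
vanishing flux at a singularity. Transverse traceless metric
fluctuations obey the same equation with $\lambda=0$, so
$m_T=M_1(0)$.

When the metric is sourced by a dilaton $\phi$, one has
$\epsilon\propto\phi'^2/h^2$. Any smooth $f$ with $f''>0$ arises in
this way from some potential. The gauge invariant scalar fluctuation
satisfies \cite{GKN}
\begin{equation}
(f^{-n}\epsilon\,\zeta')'+M^2f^{-n}\epsilon\,\zeta=0\,.
\end{equation}
At a wall we take a stiff brane potential, which fixes the value of
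$\phi$ there \cite{CGK}. In terms of $\zeta$ the condition is
$\epsilon h\zeta'=M^2\zeta$. Both types of infrared end are then
described by
\begin{equation}
\label{RS}
m_S^2=\inf_\zeta\frac{E[\zeta]}{\int\zeta^2\,d\omega}\,,\qquad
E[\zeta]=\int f^{-n}\epsilon\,\zeta'^2\,dz\,,
\end{equation}
with trial functions as above and
\begin{equation}
d\omega=f^{-n}\epsilon\,dz+p(L)\,\delta_L\,,\qquad
p=\frac{f^{-n}}{h}\,.
\end{equation}
Here $\delta_L$ is a unit point mass at $z=L$. Its coefficient
vanishes if $f\to\infty$. Since $p'=-f^{-n}(n-1+\epsilon)$, we have
\begin{equation}
\label{tail}
0\le\int_{[z,L]}d\omega=p(z)-(n-1)V(z)\,,
\end{equation}
where $V(z)=\int_z^Lf^{-n}dz$.

\section{Scalar glueball masses}

A massless probe field is degenerate with the tensor. The scalar
(\ref{RS}), which includes the fluctuation of the metric, is not.

\medskip
\noindent{\bf Result 1.} {\it Assume eq.~(\ref{NEC}) and that $m_T$
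is the mass of a normalizable mode, as it is when the spectrum is
discrete. Then
\begin{equation}
\label{res1}
m_S<m_T\,.
\end{equation}
For each $d\ge3$ the supremum of $m_S/m_T$ over backgrounds with
discrete spectrum is $1$.}
\medskip

We will build a scalar trial function from the tensor ground state
$\psi>0$, whose mass we call $m$. Integrating its equation from the
free end gives
\begin{equation}
\label{flux}
f^{-n}\psi'=m^2\int_z^Lf^{-n}\psi\,dz>0\,.
\end{equation}
Introduce an amplitude and a phase by $\psi'=Ac$ and $m\psi=As$, where
$c=\cos\theta$, $s=\sin\theta$ and $0<\theta<\pi/2$.
Eq.~(\ref{mode}) becomes
\begin{equation}
A'=nhc^2A\,,\qquad \theta'=m-nhsc\,.
\end{equation}
The function $N=f^{-n}A^2$ obeys $N'=nh(c^2-s^2)N$.

Our trial function is the amplitude $A$. This choice was suggested by
the scalar couplings in the sum rules of \cite{Chiv}, which are
quadratic in $\psi'$. It satisfies the identity
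\begin{equation}
\label{key}
f^{-n}\epsilon\,(A'^2-m^2A^2)=(NW)'-S\,,
\end{equation}
where, with $\Gamma=n-1+2ns^2$,
\begin{eqnarray}
W&=&n^2hc^4+\frac{m^2}{h}-(n-1)\,m\,\frac cs\,,\\
S&=&N\,\Gamma\,\frac{c^2}{s^2}\,\theta'^2\ \ge\ 0\,.
\end{eqnarray}

To verify it, divide by $N$. The left hand side becomes
$(1+h'/h^2)(n^2h^2c^4-m^2)$, and its $h'$ term equals
$h'\,\partial W/\partial h$. It remains to show that
\begin{equation*}
nh(c^2-s^2)W+\frac{\partial W}{\partial\theta}\,(m-nhsc)
-n^2h^2c^4+m^2
\end{equation*}
equals $S/N$, where
$\partial W/\partial\theta=-4n^2hc^3s+(n-1)m/s^2$.
The coefficients of $h^2$, $mh$ and $m^2$ in this expression are
\begin{equation*}
n^2c^4\,\Gamma\,,\qquad -2n\,\frac{c^3}{s}\,\Gamma\,,\qquad
\frac{c^2}{s^2}\,\Gamma\,.
\end{equation*}
So it is the square $\Gamma\,(c/s)^2(m-nhsc)^2$, as required.

Now choose $b<L$, and take $\zeta=A$ for $z\le b$ and $\zeta=A(b)$ for
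$z\ge b$. Near the boundary $A$ and $N$ behave as $z^{n+o(1)}$ and
$W=O(1/z)$, so $NW\to0$. The integrals converge there because
$\int_0^z\epsilon\,dz=z-1/h\le z$. From eqs.~(\ref{key}) and
(\ref{tail}),
\begin{eqnarray}
\label{Q}
E-m^2\!\int\zeta^2d\omega&=&-\int_0^bS\,dz+n^2hNc^4\nonumber\\
&&+\,(n-1)\,m\Big(mA^2V-N\frac cs\Big)\,,\quad
\end{eqnarray}
where the terms outside the integral are evaluated at $b$.

Since $\psi$ is increasing, eq.~(\ref{flux}) gives
$f^{-n}\psi'\ge m^2\psi V$. This says that the last term of
eq.~(\ref{Q}) is not positive. For the second term we apply the
Cauchy--Schwarz inequality to eq.~(\ref{flux}) and use
$(n-1)V\le p$:
\begin{equation}
hNc^4\le\frac{(f^{-n}\psi')^2}{p}
\le\frac{m^4}{n-1}\int_b^Lf^{-n}\psi^2dz\,.
\end{equation}
This tends to zero as $b\to L$. Finally $\int S\,dz>0$, because
$\theta$ is positive and tends to zero at the boundary, so it is not
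constant. Thus eq.~(\ref{Q}) is negative for $b$ close to $L$. This
proves eq.~(\ref{res1}).

To see that the constant is optimal, consider the metrics defined by
\begin{equation}
\label{family}
f'=(1+f^\delta)^{2/\delta}\,,\qquad 0<\delta\le2\,.
\end{equation}
They end at finite $L$ with $f\simeq1/(L-z)$, and their spectra are
discrete. With $x=\ln f$ and $h_0=2^{2/\delta}$ we have
\begin{equation}
\epsilon=\frac{2f^\delta}{1+f^\delta}\,,\qquad
h=h_0\cosh^{2/\delta}\frac{\delta x}{2}\,.
\end{equation}
The weight $w=f^{-n}\epsilon$ satisfies $-w'\ge(n-\delta)h_0w$.
Integrating by parts,
\begin{equation*}
(n-\delta)h_0\int w\zeta^2dz\le2\int w\,|\zeta\zeta'|\,dz\,,
\end{equation*}
so $m_S\ge(n-\delta)h_0/2$.

On the interval $|x|\le\delta^{-1/4}$ we have
$h\le h_1=h_0\,e^{\sqrt\delta/4}$. Its length in $z$ is therefore
$\ell\ge2\delta^{-1/4}/h_1$. In eq.~(\ref{RT}) take $f^{n/2}$ times a
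half sine wave supported on this interval. This gives
$m_T\le nh_1/2+\pi/\ell$. Hence $m_S/m_T\to1$ as $\delta\to0$, which
completes the proof.

The case $d=4$, $\delta=2$ provides a check. It is the metric
$f=\tan z$ of \cite{GPPZ}, for which $\psi=\sin^4z$, $m_T^2=16$,
$\theta=z$ and $A=4\sin^3z$. Both sides of eq.~(\ref{key}) integrate
to $-28/3$, and the trial function gives $m_S^2\le9$. The exact ground
state is $\zeta=\sin^2z$, with $m_S^2=8$.

Result 1 also holds for flows of several scalars $\phi^I$ generated by
a superpotential, without a wall. The fluctuation operator then has
the form ${\cal D}^\dagger{\cal D}$, where the first order operator
${\cal D}$ annihilates $\phi^{I\prime}/h$ \cite{BHM}. Restricting its
Rayleigh quotient to the fluctuations $\zeta\,\phi^{I\prime}/h$ gives
eq.~(\ref{RS}), so the other fields can only lower the lightest mass.

For comparison, the $SU(3)$ lattice masses of \cite{AT} give
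$m_S/m_T\approx0.70$.

\section{Higher spin states and Regge trajectories}

We now turn to the full spectrum of eq.~(\ref{mode}). Let
$\xi_{\nu,k}$ be the $k$-th positive zero of the derivative of
$x^{d/2}J_\nu(x)$. In the AdS slice with Neumann condition the masses
are $\xi_{\nu,k}/z_{max}$. For $\lambda=0$ one has
$\xi_{d/2,k}=\chi_{d/2-1,k}$. We abbreviate $\chi=\chi_{d/2-1,1}$.

\medskip
\noindent{\bf Result 2.} {\it Assume eq.~(\ref{NEC}). For all
$\lambda\ge0$ and $k\ge1$,
\begin{equation}
\label{res2}
M_k(\lambda)\le\frac{\xi_{\nu,k}}{\chi}\,M_1(0)\,.
\end{equation}
The Neumann slice gives equality for all $\lambda$ and $k$ at once.
The inequality also holds if the space ends on a wall and the masses
on both sides are computed with a Dirichlet condition.}
\medskip

The idea of bounding eigenvalue ratios by comparing the phase of an
excited state with that of the ground state is due to Ashbaugh and
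Benguria \cite{AB}. They proved in this way that the $k$-th Dirichlet
eigenvalue of a one dimensional Schr\"odinger operator with
non-negative potential is at most $k^2$ times the first. Our problem
requires two different maps from the deformed space to the slice.

\subsection{Two maps to the slice}

Choose any mass larger than $M_1(0)$, and rescale $z$ and $f$ so that
it equals $1$. Let $\psi_0$ solve eq.~(\ref{mode}) with $\lambda=0$
and $M=1$, and be normalizable at $z=0$. Then $u=\psi_0'/\psi_0$
satisfies
\begin{equation}
\label{ric}
u'=-1-u^2+nhu\,.
\end{equation}
This function has a first zero $z_1<L$. Otherwise, for any $\eta$
vanishing near $z=0$ and any $b<L$, the quantity
\begin{equation*}
\int_0^b\frac{\eta'^2-\eta^2}{f^n}\,dz
=\int_0^b\frac{(\eta'-u\eta)^2}{f^n}\,dz+\frac{u\eta^2}{f^n}\Big|_b
\end{equation*}
would be non-negative, giving $M_1(0)\ge1$.

For the slice, whose coordinate we call $y$, the corresponding
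function is
\begin{equation}
U(y)=\frac{J_{d/2-1}(y)}{J_{d/2}(y)}
=\frac dy-\sum_{l\ge1}\frac{2y}{\chi_{d/2,l}^2-y^2}\,.
\end{equation}
It has $U_y<0$ and goes from $+\infty$ to $0$ on $(0,\chi)$. For
$0<z<z_1$ we can therefore define $y_\pm(z)\in(0,\chi)$ by
\begin{equation}
\label{maps}
U(y_-)=u\,,\qquad \frac{U(y_+)}{y_+^n}=\frac{u}{f^n}\,.
\end{equation}

From eq.~(\ref{ric}) and its version for the slice,
\begin{equation}
y_-'=1-\frac{nu}{|U_y(y_-)|}\Big(h-\frac1{y_-}\Big)\,.
\end{equation}
The difference $1/h-y_-$ tends to zero at the boundary. Wherever it is
positive we have $y_-'>1\ge1-\epsilon=(1/h)'$, so it is decreasing
there. Hence it is never positive, and
\begin{equation}
\label{yminus}
y_-'\le1\,,\qquad y_-\le z\le f\,.
\end{equation}
Since $U/y^n$ is decreasing, eq.~(\ref{maps}) now gives $y_+\ge y_-$.
Then $(f/y_+)^n=u/U(y_+)\ge1$, and so
\begin{equation}
\label{order}
y_-\le y_+\le f\,.
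\end{equation}
Finally, eq.~(\ref{ric}) can be written as
$(u/f^n)'=-(1+u^2)/f^n$. The same holds in the slice, and therefore
\begin{equation}
\label{yplus}
y_+'=\frac{1+r^2U^2}{r\,(1+U^2)}\,,
\end{equation}
where $U=U(y_+)$ and $r=u/U$.

\subsection{Comparison of phases}

Let $\psi$ solve eq.~(\ref{mode}) for given $\lambda\ge0$ and $M>0$,
and be normalizable at $z=0$. The ratio $q=\psi'/(u\psi)$ obeys an
equation in which $h$ does not appear:
\begin{equation}
\label{qeq}
u\,q'=q-T-q(q-1)u^2\,.
\end{equation}
Write $q=\cot\vartheta$, with $\vartheta$ continuous and starting at
$\vartheta_0={\rm arccot}(\Delta/d)\in(0,\pi/4]$. Then
$\vartheta'=F(\vartheta,u,T)$, where
\begin{equation}
F=\frac{T\sin^2\vartheta-\sin\vartheta\cos\vartheta}{u}
+u\cos\vartheta\,(\cos\vartheta-\sin\vartheta)\,.
\end{equation}

Note that $T>0$ from the first zero of $\psi'$ onwards. Indeed $T$ is
non-decreasing, and the positive quantity $f^{-n}\psi'$ cannot
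decrease while $T\le0$. It follows that $\vartheta$ crosses multiples
of $\pi/2$ only upwards.

Let $\Phi(y)$ be the same phase for the slice, with the same $\lambda$
and $M$. It obeys $\Phi_y=F(\Phi,U,T_0)$, with $T_0=M^2-\lambda/y^2$.
We need the following property of $q=\cot\Phi$:
\begin{equation}
\label{lemma}
\Phi_y\le0\quad\Longrightarrow\quad
1\le q<\infty\ \ {\rm and}\ \ q\ge T_0\,.
\end{equation}

At a pole of $q$ we have $\Phi_y=U>0$. If $q\le0$ we are at or beyond
the first zero of $\psi'$, so $T_0>0$ and eq.~(\ref{qeq}) gives
$q_y<0$. Suppose next that $0<q<1$ and $q_y\ge0$ at some point. At any
stationary point in this range,
\begin{equation*}
U\,q_{yy}=-\partial_yT_0+q(1-q)\,\partial_yU^2<0\,.
\end{equation*}
So $q_y$ is positive to the left of our point for as long as $q>0$.
Moving to the left, $q$ decreases and cannot approach its initial
value $\Delta/d\ge1$. It must then reach zero with $q_y\ge0$, which
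was just excluded. This leaves $q\ge1$, and eq.~(\ref{qeq}) with
$q_y\ge0$ gives $q\ge T_0$. This proves eq.~(\ref{lemma}).

Now define the continuous function
\begin{equation}
B(z)=\min_{y_-(z)\le y\le y_+(z)}\Phi(y)\,.
\end{equation}
We claim that its upper right derivative satisfies
\begin{equation}
\label{sub}
D^+B\le F(B,u,T)\,.
\end{equation}
Let $\hat y$ be a point where the minimum is attained. By
eq.~(\ref{order}) we have $T\ge T_0(\hat y)$ and
$r=u/U(\hat y)\ge1$. Note also that $F$ is non-decreasing in $T$.

If $\Phi_y(\hat y)>0$, then $\hat y=y_-$, and eq.~(\ref{yminus}) gives
\begin{equation*}
D^+B\le\Phi_y\,y_-'\le\Phi_y=F(B,u,T_0)\le F(B,u,T)\,.
\end{equation*}

If $\Phi_y(\hat y)\le0$, then $P=q-T_0$ and $Q=q(q-1)$ are
non-negative at $\hat y$, by eq.~(\ref{lemma}). With $U=U(\hat y)$,
\begin{equation*}
\frac{\Phi_y}{\sin^2B}=\frac{QU^2-P}{U}\,,\qquad
\frac{F(B,u,T)}{\sin^2B}\ge\frac{Qr^2U^2-P}{rU}\,.
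\end{equation*}
The identity
\begin{eqnarray*}
&&(Qr^2U^2-P)(1+U^2)-(QU^2-P)(1+r^2U^2)\\
&&\qquad=(r^2-1)(P+Q)\,U^2\ \ge\ 0
\end{eqnarray*}
then shows that
\begin{equation}
\label{case2}
F(B,u,T)\ge\Phi_y(\hat y)\,\frac{1+r^2U^2}{r\,(1+U^2)}\,.
\end{equation}
When $\Phi_y(\hat y)<0$ we must have $\hat y=y_+$. By
eq.~(\ref{yplus}), the right hand side of eq.~(\ref{case2}) is then
$\Phi_y\,y_+'\ge D^+B$. When $\Phi_y(\hat y)=0$ it is zero. In that
case $D^+B\le0$, as one sees by evaluating $\Phi$ at the point of the
moving interval closest to $\hat y$. This proves eq.~(\ref{sub}).

Both $B$ and $\vartheta$ tend to $\vartheta_0$ as $z\to0$. For angles
near $\vartheta_0$ and small $z$,
\begin{equation*}
\frac{\partial F}{\partial\vartheta}
=\frac{T\sin2\vartheta-\cos2\vartheta}{u}
-u\,(\sin2\vartheta+\cos2\vartheta)<0\,,
\end{equation*}
because $T\le M^2$ and $u\to\infty$. So $B-\vartheta$ cannot become
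positive near the boundary. Away from it $F$ is locally Lipschitz in
$\vartheta$, and the comparison theorem for differential inequalities
\cite{Hartman} gives
\begin{equation}
\label{comp}
\vartheta(z)\ge B(z)\,,\qquad 0<z<z_1\,.
\end{equation}

\subsection{The bound on the masses}

Take $M>\xi_{\nu,k}/\chi$. Then $\Phi>(k-\frac12)\pi$ for
$\xi_{\nu,k}/M<y<\chi$. As $z\to z_1$ both $y_\pm$ tend to $\chi$. By
eq.~(\ref{comp}) there is a point $\tilde z<z_1$ where
$\vartheta=(k-\frac12)\pi$. Thus $\psi'(\tilde z)=0$, and $\psi$ has
$k-1$ zeros in $(0,\tilde z)$.

Cut $\psi$ at these zeros into $k$ functions, and continue the last
one as a constant on $(\tilde z,L)$. On each nodal piece the integral
of $f^{-n}(\psi'^2-T\psi^2)$ vanishes. The constant continuation adds
a finite negative amount, since $T>0$ there. So the quotient
(\ref{RT}) is at most $M^2$ on a space of dimension $k$, and
$M_k(\lambda)\le M$. We now let $M$ decrease to $\xi_{\nu,k}/\chi$,
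and our unit of mass decrease to $M_1(0)$. This gives
eq.~(\ref{res2}).

For a Dirichlet wall we take the lowest Dirichlet mass with
$\lambda=0$ as the unit. Then $\psi_0(L)=0$, so again $z_1<L$, and the
construction of $\tilde z$ is unchanged. The quotient (\ref{RT}) for a
slice of length $\chi$ shows that $M^2\ge1+\lambda/\chi^2$. Since
$f(z_1)\ge\chi$, we have $T\ge1$ on $[z_1,L]$.

The ordinary phase, defined by $\cot\varphi=\psi'/\psi$, obeys
\begin{equation*}
\varphi'=\cos^2\varphi+T\sin^2\varphi-nh\sin\varphi\cos\varphi\,,
\end{equation*}
and $\varphi(z_1)\ge(k-\frac12)\pi$. The phase of $\psi_0$ obeys the
same equation with $T=1$, and goes from $\pi/2$ to $\pi$ on $[z_1,L]$.
By comparison $\varphi(L)\ge k\pi$, so the $k$-th Dirichlet mass is at
most $M$. This completes the proof of Result 2.

\subsection{Comparison with lattice results}

For $\lambda=0$, eq.~(\ref{res2}) becomes
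\begin{equation}
\label{radial}
\frac{M_k}{M_1}\le\frac{\chi_{1,k}}{\chi_{1,1}}\quad(d=4)\,,\qquad
\frac{M_k}{M_1}\le k\quad(d=3)\,.
\end{equation}
This applies to the $2^{++}$ tower of any background in our class,
whatever matter supports it. It also applies to the $0^{++}$ tower
when this is described by a massless probe, as in \cite{BB}. Table I
shows the comparison in this second reading.

\begin{table}[htbp]
\begin{tabular}{|c|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$d=4$} & \multicolumn{3}{c|}{$d=3$}\\
$k$ & bound & Dirichlet & lattice & bound & Dirichlet & lattice\\
\hline
2 & 1.83 & 1.64 & 1.74 & 2 & 1.72 & 1.52\\
3 & 2.66 & 2.26 & -    & 3 & 2.43 & 1.97\\
4 & 3.48 & 2.88 & -    & 4 & 3.13 & -\\
5 & 4.30 & 3.50 & -    & 5 & 3.83 & -\\
\hline
\end{tabular}
\caption{The bounds (\ref{radial}) on $M_k/M_1$. The Dirichlet slice
and lattice ratios are formed from Tables I and II of \cite{Review}.
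The lattice data are for $SU(3)$ in $d=4$ and for a large number of
colors in $d=3$.}
\end{table}

With the assignment (\ref{spin}) we have $\nu=J+2$. Every entry of the
Neumann table of \cite{BBC,Review} is then the largest value that any
metric in our class can give, once the $0^{++}$ mass is fixed. In the
plane of $J$ against $M^2$, a deformation of the metric can never move
a state to the right of its position for the slice.

Table II shows the leading trajectory. The lattice value for $J=2$ is
allowed, but those for $J=4$ and $J=6$ lie above the bound. If these
values and their spin assignments are confirmed, no choice of $f$
obeying eq.~(\ref{NEC}) can reproduce them from eq.~(\ref{spin}) with
minimal coupling. One must change the couplings or the bulk masses,
as is done for instance in \cite{CSB}.

\begin{table}[htbp]
\begin{tabular}{|c|c|c|c|}
\hline
State & bound & lattice \cite{AT} & lattice \cite{Meyer}\\
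\hline
$2^{++}$  & 1.56 & $1.44\pm0.03$ & $1.46\pm0.04$\\
$4^{++}$  & 2.12 & $2.23\pm0.06$ & $2.47\pm0.08$\\
$6^{++}$  & 2.66 & -             & $2.96\pm0.19$\\
$8^{++}$  & 3.21 & -             & -\\
$10^{++}$ & 3.75 & -             & -\\
\hline
\end{tabular}
\caption{Lightest masses in units of the $0^{++}$ mass. The bounds are
formed from the rounded entries of Table IV of \cite{Review}. The
lattice masses are those collected in \cite{CSB}. Errors are combined
in quadrature, leaving out the common scale error of \cite{Meyer}.}
\end{table}

\section{Two branes and the radion mass}

In models of Randall--Sundrum type \cite{RS} the boundary is replaced
by a second brane at $z=z_0$. We take $d=4$, with $f,f',f''>0$ on
$[z_0,L]$. There is now a massless graviton, and $m_T$ is the first
non-zero mass with Neumann conditions at both ends. For stiff brane
potentials the radion equation \cite{CGK,DMQS} gives
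$m_S^2=\min_g D[g]/G[g]$, with $g$ free at both ends and
\begin{equation}
\label{radion}
D=\int\Big(\frac{f^2}{f''}\,g'^2+2fg^2\Big)dz\,,\qquad
G=\int\frac{f^2}{f''}\,g^2dz\,.
\end{equation}

\medskip
\noindent{\bf Result 3.} {\it For any bulk potential, $m_S<m_T$
provided that}
\begin{equation}
\label{hier}
m_T\le\frac{3(\sqrt3+1)}{4\sqrt2}\,h(z_0)\approx1.45\,h(z_0)\,.
\end{equation}

Here $h(z_0)$ is the curvature scale at the ultraviolet brane. In
models that generate a hierarchy by warping one has $m_T\ll h(z_0)$.

The tensor mode $\psi$, of mass $m=m_T$, can be taken increasing, with
one zero. Its phase $\theta$ goes from $-\pi/2$ to $\pi/2$. Define
$\theta_*\in(0,\pi/4)$ by $\cos2\theta_*=1/\sqrt3$, and let $b$ be the
first point where $\theta=\theta_*$. Set
\begin{equation*}
\alpha=3\cos^2\theta_*=\frac{3+\sqrt3}{2}\,,\quad
K=2\cot\theta_*=\sqrt6+\sqrt2\,.
\end{equation*}
We take $\zeta=A$ on $[b,L]$, where $s>0$ and eq.~(\ref{key}) applies.
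On $[z_0,b]$ we take $\zeta\propto f^\alpha$, continuous at $b$.
Differentiation gives there
\begin{eqnarray}
\frac{\epsilon\,(\zeta'^2-m^2\zeta^2)}{f^3}
&=&\Big[\frac{\zeta^2}{f^3}
\Big(\alpha^2h+\frac{m^2}{h}-Km\Big)\Big]'\nonumber\\
&-&(\sqrt3-1)\,\alpha^2\,\frac{\zeta^2}{f^3}
\Big(h-\sqrt{\tfrac23}\,m\Big)^2\,.\qquad
\end{eqnarray}
The boundary terms at $b$ cancel, and $c=0$ at $L$. Eq.~(\ref{hier})
says that $\alpha^2h\ge Km$ at $z_0$. Adding the two integrals we find
\begin{equation}
\label{EN}
E<m^2{\cal N}\,,\qquad
{\cal N}=\int\zeta^2d\omega-p_0\zeta_0^2\,,
\end{equation}
where the subscript $0$ denotes a value at $z_0$.

To obtain a trial function for eq.~(\ref{radion}), let
$X(z)=\int_{[z,L]}\zeta\,d\omega$ and $g=f'X$. One has
\begin{equation*}
\frac{f^2}{f''}\,g'^2+2fg^2
=\frac{f^3X'^2}{\epsilon}+\Big(\frac{X^2}{p}\Big)'\,.
\end{equation*}
Hence $D=\int\zeta^2d\omega-X_0^2/p_0$, while
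$G=\int f^3X^2\epsilon^{-1}dz$. Integration by parts gives
$\int\zeta^2d\omega=\zeta_0X_0+\int X\zeta'dz$, and therefore
\begin{eqnarray*}
D+{\cal N}&=&2\int X\zeta'dz-\frac{(X_0-p_0\zeta_0)^2}{p_0}\\
&\le&2\sqrt{GE}\ \le\ m^2G+\frac{E}{m^2}\,.
\end{eqnarray*}
By eq.~(\ref{EN}) this implies $D<m^2G$, which proves Result 3.

We have not shown that condition (\ref{hier}) can be dropped. It is
not needed for the exponential models treated in \cite{DMQS}.

The monotonicity of the warp factor, on the other hand, matters.
Consider $f=\cosh z$ on the whole line, which obeys eq.~(\ref{NEC}).
The first massive tensor is $\psi=\sinh z$, with $m_T^2=2$. The
substitution $g=\eta/\sqrt{\cosh z}$ turns eq.~(\ref{radion}) into a
Schr\"odinger problem with potential $9/4+1/(4\cosh^2z)$. So the
scalar spectrum starts at $m_S^2=\frac98\,m_T^2$. This respects
eq.~(\ref{43}), but shows that the ordering $m_S<m_T$ does not extend
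to all warped geometries.

\end{document}
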